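# Discrete breathers in a nonlinear electric line: Existence, Locking and Stability at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence and asymptotic stability of discrete breathers in the damped, uniformly driven varactor line of Palmero *et al.*, without assuming weak coupling. The breathers have the period of the driver and a frequency slightly above the linear band. In the limit of weak losses we find the exact driver amplitude at which a pair of them appears. On the infinite line, one member of the pair is stable if and only if $L_2/L_1<3/4$, a range that contains the experimental ratio $33/68$. In this range every sufficiently sparse set of cells, on a long ring or on the line, carries an exponentially stable solution with one peak at each chosen cell. Stable $n$-peak breathers therefore exist for every $n$. The proof rests on a factorization of the capacitance that gives the lossless problem positive coefficients.

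## I. Introduction

Discrete breathers, or intrinsic localized modes, are time-periodic and spatially localized oscillations of nonlinear lattices. They occur in Josephson arrays, micromechanical cantilevers, antiferromagnets and many other media [1]. Electric lines are among the systems where they can be measured most completely. Palmero *et al.* [2] built a circuit model for a ring of 32 varactor cells, computed its 1-, 2- and 3-peak breathers, and matched them to experiment. They left open a mathematical account of stability. Later experimental and numerical work has treated subharmonic driving, two-dimensional lattices, second-neighbor coupling and disorder [3–6].

The rigorous theory has not reached this setting. Continuation from uncoupled cells gives breathers, including dissipative ones, when the coupling is small [7,8], whereas the coupling in Ref. [2] is about $0.49$. Small-amplitude and computer-assisted results concern Hamiltonian lattices [9–11]. For damped lattices there are also nonexistence criteria [12] and exact vibro-impact solutions [13]. The closest stability theorems are those for pulses and multipulses of the continuous Lugiato–Lefever equation [14,15]. An envelope equation of that kind cannot settle the lattice problem, because discreteness moves its translational eigenvalue by an amount beyond all orders of the approximation [16].

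In this paper we prove existence and exponential stability for the equations of Ref. [2], with their capacitance law and their inductors. To our knowledge, this is the first such result for this model at finite coupling. The exponential capacitance is hardening at small amplitude, as noted in Ref. [5], so we look above the linear band. The resulting breathers are staggered. They form a different family from the low-frequency breathers computed in Ref. [2], and our theorems require weak losses and long lines. Staggered modes were sustained in Ref. [5] by staggered or subharmonic drivers, while ours lock directly to the uniform driver.

The main new ingredient is that the Szegő factorization [17] of the oscillating capacitance makes all Fourier coefficients of the breather positive. This fixes the signs of the two quantities that the envelope misses: the overlap with the driver and the pinning force. Our use of Fourier phases is an infinitesimal lattice version of an idea of Lenzmann, Sok and Bugiera [18]. We combine it with the standard methods of Lyapunov–Schmidt reduction, Krein signature [19] and superposition of distant pulses.

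Section II sets up the model and its Floquet problem. In Sec. III we state and prove the results. Section IV discusses their scope and some open questions.

## II. Theoretical Setup

The model of Ref. [2] is
$$
\begin{aligned}
c(v_j)\frac{dv_j}{d\tau}&=y_j-i_D(v_j)+\frac{\cos\Omega\tau}{RC_0\omega_0}-\Big(\frac1{R_l}+\frac1R\Big)\frac{v_j}{\omega_0C_0},\\
\frac{dy_j}{d\tau}&=\varepsilon(v_{j+1}+v_{j-1}-2v_j)-v_j .
\end{aligned}\tag{1}
$$
Here $\varepsilon=L_2/L_1$, $\omega_0=(L_2C_0)^{-1/2}$, $\tau=\omega_0t$, $v_j=V_j/V_d$ and $\Omega=2\pi f/\omega_0$, where $V_d$ and $f$ are the amplitude and frequency of the driver. The varactor enters through $c=C/C_0$ and $i_D=I_D/(\omega_0C_0V_d)$. For $V>V_c=-0.28$ V its characteristics are $C=C_0e^{-\alpha V}$ and $I_D=-I_se^{-\beta V}$. All our solutions stay in this range.

Put $u=\alpha V$, $Z=\sqrt{L_2/C_0}$ and $K=\Omega^{-2}(1-\varepsilon\Delta)$, with $\Delta$ the discrete Laplacian. Primes denote derivatives in $\theta=\Omega\tau-\vartheta$, where the phase $\vartheta$ will be chosen later. Define the flux $\psi$ by $\Omega K\psi=-\alpha(V_dy+ZI_s)$. Then Eq. (1) becomes $\psi'=u$ together with
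$$
\mathcal F(\psi)\equiv-Q(\psi')'-K\psi+\mu\,[F\cos(\theta+\vartheta)-G(\psi')]=0, \tag{2}
$$
where $Q(u)=1-e^{-u}$ and
$$
\mu=\frac Z\Omega\Big(\frac1R+\frac1{R_l}+\beta I_s\Big),\qquad F=\frac{\alpha V_d}{1+R/R_l+R\beta I_s},
$$
$$
G(u)=(1-\sigma)u+\frac{\sigma\alpha}{\beta}\big(1-e^{-\beta u/\alpha}\big),\qquad \sigma=\frac{Z\beta I_s}{\Omega\mu}.
$$
Note that $G(u)=u+O(u^2)$. By weak losses we mean $\mu\to0$ with $F$ and $G$ fixed, so that the three conductances are reduced by a common factor.

Until Sec. III G we work on the infinite line. For $2\pi$-periodic functions we write
$$
p_j=\sum_mp_{j,m}e^{im\theta},\qquad \hat p_m(k)=\sum_jp_{j,m}e^{-ikj},\qquad \langle p,q\rangle=\sum_j\int_0^{2\pi}\bar p_jq_j\,\frac{d\theta}{2\pi}.
$$
The sequence $(p_{j,m})_j$ is denoted by $p_m$, and $D=-i\partial_\theta$. Sobolev spaces in $\theta$ take values in $\ell^2$.

The linear band is $[1,\omega_+]$, with $\omega_+^2=1+4\varepsilon$. For the components of Ref. [2] its upper edge lies at about 535 kHz. We measure the detuning by a small $h>0$ and set
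$$
\Omega^2=\omega_+^2+\varepsilon h^2,\qquad \delta=\frac{\varepsilon h^2}{\Omega^2},\qquad a^2=\frac{4\varepsilon(4\omega_+^2-1)}{\omega_+^2}. \tag{3}
$$
The symbol of $K$ then satisfies $\Omega^{-2}\le K(k)<1$ and
$$
1-K(\pi+h\kappa)=\delta E_h(\kappa),\qquad E_h(\kappa)=1+\frac4{h^2}\sin^2\frac{h\kappa}2 .
$$
For $|\kappa|\le\pi/h$ we have $1+4\kappa^2/\pi^2\le E_h\le1+\kappa^2$.

A small perturbation $\xi$ of a periodic solution obeys
$$
(c\xi')'+\mu g\xi'+K\xi=0,\qquad c=e^{-\psi'},\quad g=G'(\psi'). \tag{4}
$$
Let $\mathcal M$ be the monodromy operator of Eq. (4) on $\ell^2\times\ell^2$. A Floquet solution $\xi=e^{i\nu\theta}p$, with multiplier $e^{2\pi i\nu}$, corresponds to a periodic null vector of
$$
H(\nu)=(D+\nu)\,c\,(D+\nu)-K-i\mu g(D+\nu). \tag{5}
$$
A solution is *linearly unstable* if $\mathcal M$ has spectrum outside the unit circle. It is *exponentially stable* if all solutions of Eq. (2) that start close to it in the supremum norm of $(\psi,\psi')$ stay close and converge to it exponentially.

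We need one known result on the nonlinear Schrödinger soliton $S(x)=\operatorname{sech}x$. Let
$$
E=1-\partial_x^2,\qquad \mathcal L_-=E-2S^2,\qquad \mathcal L_+=E-6S^2 .
$$
The kernels of $\mathcal L_-$ and $\mathcal L_+$ are spanned by $S$ and $S_x$, respectively, and
$$
\mathcal L_-(xS)=-2S_x,\qquad \mathcal L_+(S+xS_x)=-2S. \tag{6}
$$
Weinstein [20] proved that, for some $c_W>0$,
$$
\langle q_+,\mathcal L_-q_+\rangle+\langle q_-,\mathcal L_+q_-\rangle\ge c_W\big(\|q_+\|_{H^1}^2+\|q_-\|_{H^1}^2\big) \tag{7}
$$
whenever $q_+\perp S_x,\ S+xS_x$ and $q_-\perp S,\ xS$ in $L^2(\mathbb R)$.

## III. Analytical Results & Proofs

Since $K(0)=\Omega^{-2}$ is not the square of an integer, the implicit function theorem gives a homogeneous periodic response $\psi^b=O(\mu)$. Our breathers sit on this background.

**Theorem 1.** *Fix $\varepsilon>0$ and $G$. The following holds for all sufficiently small $h>0$.*

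*(a) The lossless line has an exponentially localized $2\pi$-periodic solution $\psi^0$, even in $j$. Its voltage satisfies, uniformly in $j$ and $\theta$,*
$$
u^0_j=2ah(-1)^j\operatorname{sech}(hj)\cos\theta+o(h).
$$
*The overlap $\Gamma=\langle u^0,\cos\theta\rangle$ is strictly positive, and*
$$
F_*=\frac{\langle u^0,G(u^0)\rangle}{\Gamma}\qquad\text{satisfies}\qquad \lim_{h\to0}h\ln F_*=\frac{\pi^2}{2}. \tag{8}
$$

*(b) Let $F\neq F_*$ and $0<\mu<\mu_0(h,F)$. Consider periodic solutions for which, for some phase $\vartheta$, the difference $\psi-\psi^b$ lies in a small $H^2$ neighborhood of $\psi^0$ that is independent of $\mu$. There are none if $F<F_*$. There are exactly two if $F>F_*$, with phases $\vartheta_\pm=\pm\arccos(F_*/F)+O(\mu)$.*

*(c) The breather with phase $\vartheta_+$ is linearly unstable. The breather with phase $\vartheta_-$ is exponentially stable if $\varepsilon<3/4$ and linearly unstable if $\varepsilon\ge3/4$.*

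**Theorem 2.** *Let $\varepsilon<3/4$, and fix $h$, $F>F_*$ and $\mu$ as in Theorem 1. Let $\ell$ be a sufficiently large integer. Choose any nonempty set $\mathcal P$ of cells at mutual distances at least $\ell$, on the infinite line or on a ring of $N\ge\ell$ cells. Then Eq. (1) has an exponentially stable solution with the period of the driver and one peak at each cell of $\mathcal P$.*

*More precisely, at each cell this solution differs by $o(1)$, as $\ell\to\infty$, from the stable breather centered at the nearest point of $\mathcal P$. This error, the decay rate and the radius of attraction are uniform in $\mathcal P$ and $N$.*

In particular, every ring with $N\ge n\ell$ has stable $n$-peak breathers, and a ring of $N$ cells has at least $2^{\lfloor N/\ell\rfloor}-1$ coexisting periodic attractors.

### A. The lossless breather

For $\mu=0$ we seek a voltage of zero time average satisfying $Q(u)''+Ku=0$. Its antiderivative of zero average then solves Eq. (2). We write the capacitance as
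$$
e^{-u}=|1-z|^2,\qquad z=\sum_{m\ge1}z_me^{im\theta},\qquad \sup|z|<1 .
$$
Thus $u=w+\bar w$ with $w=-\ln(1-z)=\sum_{l\ge1}z^l/l$, and $Q(u)=z+\bar z-|z|^2$. The average of $u$ vanishes automatically. The harmonics $m\ge1$ of the equation read
$$
z_m=(m^2-K)^{-1}\Big[m^2\big(|z|^2\big)_m+K\sum_{l\ge2}\frac{(z^l)_m}{l}\Big]. \tag{9}
$$
Because $0<K<1$, all multipliers and coefficients in Eq. (9) are positive.

We look for $\hat z_m(k)$ real and even in $k$, so that $z_{j,m}$ is real and even in $j$. Fix $0\le\rho<\pi/2$. With distances measured modulo $2\pi$, set
$$
\|z\|_\rho=\sum_m\Big[\int\varpi_m|\hat z_m|\,\frac{dk}{2\pi}+h\sup_k\varpi_m|\hat z_m|\Big],\qquad \varpi_m(k)=e^{\rho\,\mathrm{dist}(k,m\pi)/h}.
$$
This is a Banach algebra norm that dominates $\sup|z|$.

For $m\ge2$ the multipliers in Eq. (9) are bounded uniformly in $m$ and $h$. The contraction principle therefore gives these harmonics as analytic functions of a small $z_1$, with
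$$
z_2=\tfrac12K(4-K)^{-1}z_1^2+O(\|z_1\|_\rho^4),\qquad z_{\ge3}=O(\|z_1\|_\rho^3). \tag{10}
$$
The remaining equation is $(1-K)z_1=\sum_{l\ge1}z_{l+1}z_l$. Substituting $\hat z_1(\pi+h\kappa)=2\pi aA(\kappa)$ gives $\|z_1\|_\rho=O(h)$ and
$$
A=2E_h^{-1}\big\{[b_h\,(A*A)]*A\big\}+O(h^2). \tag{11}
$$
The convolutions have period $2\pi/h$, and the remainder estimate also holds for derivatives with respect to $A$. The multiplier
$$
b_h(\kappa)=\frac{a^2h^2}{4\delta}\,\frac{K(h\kappa)}{4-K(h\kappa)}
$$
lies between two positive constants. By Eq. (3), it tends to 1 locally uniformly.

The limiting equation $A=2(1+\kappa^2)^{-1}A*A*A$ has the solution $\hat S=\frac12\operatorname{sech}(\pi\kappa/2)$. We consider it on even functions in $L^1\cap L^\infty$ with weight $e^{\rho|\kappa|}$. Its linearization is the identity minus a compact operator. It is injective because $\mathcal L_+$ has no even null vector, and hence it is invertible.

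At $\hat S$, the residual of Eq. (11) tends to zero and its derivative converges in operator norm, where we extend functions by zero outside $|\kappa|\le\pi/h$. This follows from a *truncation argument* that we will use again. Replace $\hat S$ by a compactly supported approximation, at an arbitrarily small cost in norm. Cut off $E_h^{-1}$ at $|\kappa|=\Xi$, at a cost $O(\Xi^{-2})$. All variables now lie in a fixed bounded interval, where periodic and ordinary convolutions agree and the multipliers converge uniformly.

Second derivatives are uniformly bounded, so the contraction principle gives a locally unique solution $A=\hat S+o(1)$. By uniqueness it does not depend on $\rho$ for small $h$. This proves the formula for $u^0$. Smoothness in $\theta$ follows from $Q(u)''=-Ku$.

It remains to check localization. The numbers $s_j=\sum_m|z_{j,m}|$ tend to zero by the Riemann–Lebesgue lemma. At fixed $h$ the kernels in Eq. (9) decay exponentially, uniformly in $m$, so $s_j\le\mathrm{const}\sum_{j'}e^{-\eta|j-j'|}s_{j'}^2$ for some $\eta>0$. Multiply by $\min(e^{\eta|j|/2},L)$, take the supremum, and absorb the terms with large $|j'|$ into the left side. Letting $L\to\infty$ gives exponential decay.

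### B. Positivity and the overlap with the driver

Let $z^-$ have Fourier transform $\max(-\hat z,0)$, and let $\|\cdot\|_1$ denote the unweighted $L^1$ norm of the transform. A product of real numbers can be negative only if one factor is negative. Applying this observation to each convolution in Eq. (9) gives
$$
\|z^-_{\ge2}\|_1\le O(h)\,\|z^-\|_1 .
$$
For fixed $\Xi$ and small $h$, uniform convergence to $\hat S$ shows that $A>0$ on $|\kappa|\le\Xi$. Elsewhere $(1-K)^{-1}=O(h^{-2}\Xi^{-2})$. Hence
$$
\|z_1^-\|_1\le O(h^{-2}\Xi^{-2})\big(h\|z^-_{\ge2}\|_1+h^2\|z_1^-\|_1\big)\le O(\Xi^{-2})\,\|z_1^-\|_1 .
$$
Taking $\Xi$ large, we conclude that $z^-=0$.

We may now discard terms in Eq. (9) to get $A\ge\mathrm{const}\cdot E_h^{-1}(A*A*A)$. Extend $A$ periodically, and let $\underline A(\kappa)$ be its minimum on $[\kappa-1,\kappa+1]$. Restricting all three factors to this interval gives
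$$
\underline A(3\kappa)\ge c_1\kappa^{-2}\underline A(\kappa)^3\qquad(\kappa\ge1),
$$
with $c_1>0$ independent of $h$. Equivalently, the quantity
$$
\kappa^{-1}\ln\big[\sqrt{c_1/3}\;\underline A(\kappa)/\kappa\big]
$$
does not decrease when $\kappa$ is tripled. On $[\Xi,3\Xi]$ it equals $-\pi/2+O(\Xi^{-1}\ln\Xi)+o(1)$.

It follows that $A>0$ everywhere. The term $z_1^m/m$ in Eq. (9) then gives
$$
\hat z_m(k)>0\qquad\text{for all } m\ge1 \text{ and all } k. \tag{12}
$$
Letting $h\to0$ and then $\Xi\to\infty$, we also obtain $\liminf h\ln A(\pi/h)\ge-\pi^2/2$. Conversely, the weighted norm gives $A(\pi/h)=O(e^{-\rho\pi/h})$ for every $\rho<\pi/2$.

The first harmonic of $u^0$ is exactly $z_1$. Therefore
$$
\Gamma=\hat z_1(0)=2\pi aA(\pi/h)>0,\qquad h\ln\Gamma\to-\pi^2/2 .
$$
Since $\langle u^0,G(u^0)\rangle=4a^2h\,(1+o(1))$, Theorem 1(a) follows.

### C. Reduction of the Floquet problem

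We study $H(\nu):H^1\to H^{-1}$ with $c$, $g$ and $\mu$ regarded as independent data. We assume that $c$ and $g$ are real, smooth and even in $j$, and that
$$
\sup|c-e^{-u^0}|\le h^3,\qquad \sup|g-1|=O(h),\qquad |\mu|\le\delta. \tag{13}
$$
Complex $\mu$ is allowed, and all estimates are uniform over these data. In particular,
$$
c=1-2z_1\cos\theta+z_1^2-2z_2\cos2\theta+O(h^3). \tag{14}
$$

For $m\ne\pm1$ and small $h$, we have $|(m+\nu)^2-K|\ge\mathrm{const}\,(1+m^2)$ in either of two situations:

1. $\nu=O(\delta)$, for any $\varepsilon$.
2. $\varepsilon<3/4$, $|\mathrm{Re}\,\nu|\le1/2$ and $\mathrm{Im}\,\nu=O(h)$.

The restriction on $\varepsilon$ comes from $m=0$: it keeps $K\ge\Omega^{-2}$ strictly above $1/4$.

In both situations the block $m\ne\pm1$ of $H$ has a uniformly bounded inverse. We eliminate these harmonics, which for a null vector are $O(h)$ in $H^1$ relative to $\mathbf p=(p_1,p_{-1})$. What remains is
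$$
H^{\rm red}(\nu)=\mathrm{diag}\big((\nu+1)^2-K,\ (\nu-1)^2-K\big)+O(\delta). \tag{15}
$$

For $\nu=O(\delta)$ we need the next term. The $(m,m')$ block of $(D+\nu)c(D+\nu)$ is $(m+\nu)(m'+\nu)c_{m-m'}$. By Eq. (14), to leading order the harmonics $\pm1$ couple to $\pm2$ through $-2z_1$ and to each other through $z_2$. Their coupling to $m=0$ is only $O(h\nu)$. With $\Lambda=(2\nu-i\mu)/\delta$, we find
$$
\delta^{-1}H^{\rm red}=E_h+\begin{pmatrix}W_h+\Lambda&z_2/\delta\\ z_2/\delta&W_h-\Lambda\end{pmatrix}+O(h),\qquad W_h=\frac{z_1^2-4z_1(4-K)^{-1}z_1}{\delta}. \tag{16}
$$

Identify $\ell^2$ isometrically with a subspace of $L^2(\mathbb R)$ through $k=\pi+h\kappa$. By Eqs. (3) and (10), the envelopes of $z_1^2/\delta$ and $z_2/\delta$ tend to $4(4\omega_+^2-1)S^2$ and $2S^2$, with convergence of their Fourier transforms in $L^1$. In $W_h$ the operator $K$ acts near $k=0$, where $1-4/(4-K)\to-1/(4\omega_+^2-1)$. The limit of Eq. (16) is thus
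$$
\mathcal H(\Lambda)=E+\begin{pmatrix}-4S^2+\Lambda&2S^2\\2S^2&-4S^2-\Lambda\end{pmatrix}.
$$
Precisely, the truncation argument gives
$$
E_h^{-1/2}\big(\delta^{-1}H^{\rm red}-E_h\big)E_h^{-1/2}\longrightarrow E^{-1/2}(\mathcal H-E)E^{-1/2} \tag{17}
$$
in operator norm, uniformly for bounded $\Lambda$. In the variables $q_\pm=q_1\pm q_{-1}$, the sum and difference of the two components of $\mathcal Hq$ are
$$
\mathcal L_-q_++\Lambda q_-,\qquad \mathcal L_+q_-+\Lambda q_+ . \tag{18}
$$

The problem splits into sectors that are even and odd in $j$. In each sector $\mathcal H(0)$ has a one-dimensional kernel, spanned by $(S,S)$ and $(S_x,-S_x)$, respectively. Let $e$ be the corresponding real lattice function, obtained from $2S\cos\theta$ or $2S_x\sin\theta$ by restricting the transform to $|\kappa|\le\pi/h$. In each sector consider the bordered problem
$$
H(\nu)p=d\,e,\qquad \langle e,p\rangle=1, \tag{19}
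$$
for the function $p$ and the number $d$.

The limiting problem is uniquely solvable for small $\Lambda$. By Eqs. (6) and (18), its solution to first order is $(q_+,q_-)=\big(S/2,\ \Lambda(S+xS_x)/4\big)$ in the even sector. In the odd sector it is $\big(3\Lambda xS/4,\ 3S_x/2\big)$, up to a phase. Projecting on the kernels gives
$$
d^{\rm e}_\infty=\tfrac1{16}\Lambda^2+O(\Lambda^3),\qquad d^{\rm o}_\infty=-\tfrac9{16}\Lambda^2+O(\Lambda^3). \tag{20}
$$

Fix $0<r<1$ so that these functions are defined, and have no other zeros, in $|\Lambda|\le4r$. By Eq. (17), problem (19) is uniquely solvable for small $h$ and $|\nu|,|\mu|\le r\delta$. The resulting functions $d^{\rm e}$ and $d^{\rm o}$ are analytic in $(\nu,\mu)$, and $d/\delta\to d_\infty$ uniformly. On each sector $H(\nu)$ is invertible if $d\ne0$. If $d=0$, it is Fredholm of index zero with a one-dimensional kernel.

### D. Pinning

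Let $H_0$ denote $H(0)$ for the lossless breather. The limit (20) says nothing about the sign of $d^{\rm o}$ at $H_0$, which decides whether the lattice holds the breather in place. We now prove that
$$
d^{\rm o}>0\quad\text{at } H_0 . \tag{21}
$$

Let $p$ solve Eq. (19) in the odd sector, so that $d^{\rm o}=\langle p,H_0p\rangle$. By uniqueness $p$ is real and odd in $\theta$, and so has zero average. The operator $H_0$ is the Hessian at $\psi^0$ of the action
$$
\mathcal A=\sum_j\int_0^{2\pi}\big(e^{-\psi_j'}-1+\psi_j'\big)\frac{d\theta}{2\pi}-\frac12\langle\psi,K\psi\rangle .
$$
On functions of zero average, the factorization turns this into
$$
\mathcal A=\langle z,z\rangle-\sum_{l,l'\ge1}\frac{1}{ll'}\big\langle z^l,KD^{-2}z^{l'}\big\rangle. \tag{22}
$$
Since $\psi^0$ is a critical point, we may compute the Hessian in the variable $z$. The perturbation $p$ corresponds to $\zeta=(1-z)(p')_+$, where the subscript selects positive harmonics. The numbers $\zeta_{j,m}$ are real and odd in $j$. By Eq. (12) we can therefore write $\hat\zeta_m=i\phi_m\hat z_m$, with $\phi_m(k)$ real and odd in $k$.

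Suppose first that $\phi$ is bounded, and follow the curve $\hat z\,e^{is\phi}$, whose tangent at $s=0$ is $\hat\zeta$. The first term of Eq. (22) is constant along it. The real part of each term in the sum is the integral of a positive weight times $\cos(s\Phi)$, where $\Phi$ is a signed sum of $l+l'$ values of $\phi$. The series converges geometrically and may be differentiated term by term. Every term thus makes a nonnegative contribution to $d^2\mathcal A/ds^2$ at $s=0$. Keeping only the contribution of $\frac14\mathrm{Re}\langle z_2,Kz_1^2\rangle$, we get
$$
\langle p,H_0p\rangle\ge\frac14\iint (K\hat z_2)(k+k')\,\hat z_1(k)\,\hat z_1(k')\,\big[\phi_2(k+k')-\phi_1(k)-\phi_1(k')\big]^2\frac{dk\,dk'}{4\pi^2}. \tag{23}
$$
Both sides are continuous in $\zeta\in L^2$, because $\hat z_1$ and $\hat z_2$ are continuous and positive. Truncating $\phi$ therefore extends Eq. (23) to unbounded $\phi$.

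If the right side vanished, the bracket would vanish almost everywhere. Integrating the bracket over $k'$ would show that $\phi_1$ is constant, and hence zero because it is odd. Then $p_{\pm1}=0$, which contradicts $\langle e,p\rangle=1$. This proves Eq. (21).

Time translation gives $H_0u^0=0$. Combining the two sectors, $H_0$ is a self-adjoint Fredholm operator whose kernel is spanned by $u^0$.

### E. Locking to the driver

We now fix $h$ and let $\mu\to0$. Write $\psi=\psi^b+\chi$, with $\chi$ near $\psi^0$ in $H^2$, and fix the origin of $\theta$ by $\langle u^0,\chi-\psi^0\rangle=0$. The expression $\mathcal F(\psi^b+\chi)$ lies in $L^2$ and is smooth in $(\chi,\mu,\vartheta)$.

By Sec. III D, the component of Eq. (2) orthogonal to $u^0$ has a unique local solution $\chi=\psi^0+O(\mu)$. By uniqueness it is even in $j$. Uniformly in $j$,
$$
\mathcal F(\psi)=H_0(\psi-\psi^0)+\mu\,[F\cos(\theta+\vartheta)-G(u^0)]+O(\mu^2).
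$$
Since $u^0$ decays exponentially, we may pair this expansion with $u^0$ and sum by parts. After division by $\mu$, the remaining scalar equation is
$$
\Gamma\,(F\cos\vartheta-F_*)+O(\mu)=0, \tag{24}
$$
with a remainder smooth in $\vartheta$. It has no roots for $F<F_*$ and two simple roots for $F>F_*$. This proves Theorem 1(b).

For small $\mu$ both solutions satisfy Eq. (13), and $d^{\rm o}(\nu=0)>0$ by continuity from Eq. (21). To find $d^{\rm e}(0)$, differentiate Eq. (2) in $\theta$:
$$
H(0)\chi'=\mu F\sin(\theta+\vartheta)-H(0)(\psi^b)' .
$$
The right side equals $[H^b(0)-H(0)](\psi^b)'$, where $H^b$ is the linearization at the background. It is therefore $O(\mu)$ in $L^2$. Its product with $u^0$ is $\mu F\Gamma\sin\vartheta+O(\mu^2)$.

The adjoint of problem (19) has the solution $p^*=u^0/\langle e,u^0\rangle+O(\mu)$, and $\langle p^*,H(0)\chi'\rangle=d^{\rm e}(0)\langle e,\chi'\rangle$. Hence
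$$
d^{\rm e}(0)=\frac{\mu F\Gamma\sin\vartheta}{\langle e,u^0\rangle^2}+O(\mu^2). \tag{25}
$$

### F. Floquet spectrum

We treat three ranges of $\nu$. The constants are chosen in this order: $r$ as above, a large $\Xi$, a small $h$, and finally $0<\mu\le h^3$ small enough for Sec. III E.

**Small exponents, $|\nu|<r\delta$.** Put $\lambda=2i\nu/\delta$ and $\tilde\mu=\mu/\delta$. Then $\Lambda=-i(\lambda+\tilde\mu)$, and decay means $\mathrm{Re}\,\lambda<0$. Freeze $c$ and $g$ at their values on the driven breather, and let $\tilde\mu$ range over the complex disc $|\tilde\mu|\le r$.

By Eq. (20) and Rouché's theorem, $d$ has exactly two zeros $\lambda_1,\lambda_2$ in $|\lambda|<2r$ in each sector. Their sum is analytic in $\tilde\mu$ and tends uniformly to $-2\tilde\mu$ as $h\to0$.

At $\tilde\mu=0$, taking the adjoint of $H$ gives $d(\bar\nu)=\overline{d(\nu)}$, while complex conjugation gives $d(-\bar\nu)=\overline{d(\nu)}$. So $d$ is even there, and the sum of the zeros vanishes exactly. The Schwarz lemma now gives
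$$
\lambda_1+\lambda_2=-2\tilde\mu\,(1+o(1)), \tag{26}
$$
however small $\tilde\mu$ may be.

For the physical value $\tilde\mu>0$, the zeros are real or form a conjugate pair. Write $d/\delta=U(\lambda)(\lambda-\lambda_1)(\lambda-\lambda_2)$. By Eq. (20), $U(0)$ is close to $-1/16$ in the even sector and to $9/16$ in the odd sector. Thus $\lambda_1\lambda_2$ has the sign of $-d^{\rm e}(0)$ and of $d^{\rm o}(0)$, respectively.

For $\vartheta_+$, Eq. (25) makes the even product negative. There is then a positive real zero, and the breather is unstable. For $\vartheta_-$, both products are positive and both sums are negative, so all four zeros have negative real part.

**A criterion for the other exponents.** Let $\varepsilon<3/4$ and $\vartheta=\vartheta_-$. Suppose that $\mathcal M$ has spectral radius at least 1. A spectral point of maximal modulus is an approximate eigenvalue $e^{2\pi i\nu}$ with $\mathrm{Im}\,\nu\le0$. By conjugation we may take $0\le\mathrm{Re}\,\nu\le1/2$. Under Eq. (4), the quantity $\|c\xi'\|_{\ell^2}^2+\|K^{1/2}\xi\|_{\ell^2}^2$ changes at a relative rate $O(h)$, so $\mathrm{Im}\,\nu=O(h)$.

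Evolve the approximate eigenvectors by Eq. (4), multiply by $e^{-i\nu\theta}$, and remove the small mismatch after one period by a term linear in $\theta$. This produces a sequence of periodic functions $p$ with $\|p\|=1$ and $H(\nu)p\to0$ in $H^{-1}$. By the previous step, $|\nu|\ge r\delta$.

Equation (5) gives the identity
$$
\mathrm{Im}\langle p,Hp\rangle=2\,\mathrm{Im}\,\nu\;\mathrm{Re}\langle p,c(D+\mathrm{Re}\,\nu)p\rangle-\mu\,\mathrm{Re}\langle p,g(D+\mathrm{Re}\,\nu)p\rangle. \tag{27}
$$
Far enough along the sequence, both real parts equal $\mathcal N+O(h)$, where
$$
\mathcal N=(1+\mathrm{Re}\,\nu)\|p_1\|^2-(1-\mathrm{Re}\,\nu)\|p_{-1}\|^2
$$
is the Krein form. It suffices to bound $|\mathcal N|$ below independently of $h$. The two terms on the right of Eq. (27) then have the same sign, so their sum is at least a constant times $\mu$ in modulus. This contradicts $Hp\to0$.

**Large exponents, $|\nu|\ge\Xi\delta$.** Since $\mathrm{Re}\,\nu\ge0$ and $K<1$,
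$$
|(1+\nu)^2-K|=|1+\nu-\sqrt K|\,|1+\nu+\sqrt K|\ge|\nu| .
$$
The first row of Eq. (15) gives $\|p_1\|=O(1/\Xi)$. For large $\Xi$, therefore, $\mathcal N\le-1/4$.

**Intermediate exponents, $r\delta\le|\nu|\le\Xi\delta$.** Here $r\le|\Lambda|\le3\Xi$. Far enough along the sequence, $\|\delta^{-1}H^{\rm red}\mathbf p\|\le h$, and Eq. (16) shows that $E_h\mathbf p$ is bounded. Put $q=E^{-1/2}E_h^{1/2}\mathbf p$. Then $q$ is bounded in $H^1(\mathbb R)$ and $q-\mathbf p=o(1)$ in $L^2$ as $h\to0$. By Eq. (17), both expressions in Eq. (18) are $o(1)$ in $H^{-1}(\mathbb R)$.

Testing them against $S$ and $S_x$, respectively, shows that $\langle S,q_-\rangle$ and $\langle S_x,q_+\rangle$ are $o(1)$. Testing against $xS$ and $S+xS_x$ and using Eq. (6) gives the same for $\langle xS,q_-\rangle$ and $\langle S+xS_x,q_+\rangle$. Thus Eq. (7) holds up to $o(1)$. Finally, testing against $q_+$ and $q_-$ and adding gives
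$$
2|\Lambda|\,\big|\,\|q_1\|^2-\|q_{-1}\|^2\big|\ge2c_W-o(1).
$$
Hence $|\mathcal N|\ge c_W/(4\Xi)$ for small $h$.

We conclude that $\mathcal M$ has spectral radius less than 1 when $\varepsilon<3/4$ and $\vartheta=\vartheta_-$. Nonlinear stability is proved in Sec. III G.

**Instability for $\varepsilon\ge3/4$.** Now $\Omega>2$, so some wavenumber satisfies $K(k)=1/4$. From Eq. (2), the background voltage is
$$
(\psi^b)'=\mu\tilde F\sin(\theta+\vartheta)+O(\mu^2),\qquad \tilde F=\frac{F}{1-\Omega^{-2}} .
$$
For a plane wave with this wavenumber on the background, $Y=c\xi'$ satisfies the damped Mathieu equation
$$
Y''+\mu Y'+\tfrac14\big[1+\mu\tilde F\sin(\theta+\vartheta)\big]Y=0,
$$
up to coefficients $O(\mu^2)$. First-order averaging gives the growth rates $\mu(-\frac12\pm\frac18\tilde F)+O(\mu^2)$.

By Eq. (8), $\tilde F>F_*>4$ for small $h$, so one rate is positive. Long wave packets placed far from the peak are approximate eigenvectors of $\mathcal M$ with the same multiplier. The breather is therefore linearly unstable.

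### G. Nonlinear stability and $n$-peak breathers

Let $\varepsilon<3/4$, let $X^*=(\psi,\psi')$ be the breather with phase $\vartheta_-$, and let $\Pi$ be the period map. The vector field is smooth and couples only nearest neighbors. Gronwall's inequality in exponentially weighted norms shows that the linearized propagators along the solutions considered below satisfy
$$
|\mathcal U_{jj'}(\theta,\theta')|\le e^{\Upsilon(\theta-\theta')-|j-j'|} \tag{28}
$$
for a fixed constant $\Upsilon$.

Split a row of $\mathcal M^l$ at $|j-j'|=4\pi\Upsilon l$. Apply the Cauchy–Schwarz inequality to the inner part and Eq. (28) to the outer part. This gives
$$
\|\mathcal M^l\|_{\ell^\infty}\le\mathrm{const}\,\big(\sqrt l\,\|\mathcal M^l\|_{\ell^2}+e^{-2\pi\Upsilon l}\big)\longrightarrow0 .
$$
Fix $l$ so that the left side is at most $1/4$.

Given $\mathcal P\subset\mathbb Z$, let $P(j)$ be a point of $\mathcal P$ nearest to $j$, and put $X^{\mathcal P}_j=X^*_{j-P(j)}$. If $|j'-j|\le\ell/4$, then either $P(j')=P(j)$, or $j'$ lies at distance at least $\ell/4$ from both points. In the second case, both translates of $X^*$ are close to the background at $j'$. Thus, within distance $\ell/4$ of any cell, $X^{\mathcal P}$ differs from a single translate of $X^*$ by $o(1)$ as $\ell\to\infty$. The error is uniform in the cell, in $\theta$ and in $\mathcal P$.

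It follows that $X^{\mathcal P}$ solves the equations up to $o(1)$ in $\ell^\infty$. The true solution with the same initial value stays within $o(1)$ of it for $l$ periods. By Duhamel's formula and Eq. (28), each row of $D\Pi^l$ at $X^{\mathcal P}(0)$ differs by $o(1)$ in $\ell^1$ from a translated row of $\mathcal M^l$.

The derivative $D\Pi^l$ is uniformly Lipschitz. For large $\ell$, therefore, $\|D\Pi^l\|\le1/2$ on an $\ell^\infty$ ball about $X^{\mathcal P}(0)$ whose radius does not depend on $\ell$ or $\mathcal P$. Since $\Pi^l$ moves the center by $o(1)$, it is a contraction of this ball. Its unique fixed point lies within $o(1)$ of the center and attracts the whole ball exponentially. The image of this point under $\Pi$ is again a fixed point of $\Pi^l$ in the ball, so the two coincide. The solution thus has the period of the driver.

For a ring, extend $\mathcal P$ with period $N$. By uniqueness, the solution has spatial period $N$. This proves Theorem 2. The case of a single peak completes the proof of Theorem 1(c). ∎

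## IV. Conclusions

We have shown that the damped and driven electric line of Ref. [2] supports exponentially stable breathers at its actual coupling strength, with any number of peaks at arbitrary well-separated cells. We determined their locking threshold in the weak-loss limit, and found that $L_2/L_1=3/4$ is the exact stability boundary on the infinite line. The number of attractors grows at least exponentially with the length of the ring. This is a rigorous counterpart of the multistability reported in Ref. [2].

The results have definite limits. We have not estimated $h$, $\mu_0$ or $\ell$ numerically. The threshold (8) is exponentially large, and all losses, including the diode leakage, must be correspondingly small. We do not claim that the 32-cell laboratory ring meets these conditions. Nor do the theorems certify the low-frequency islands computed in Ref. [2], where the forward-biased branch of the capacitance matters.

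Several questions follow naturally. The pinning inequality (23) uses only the positivity of the Fourier coefficients and the convergence of the series (22). It should therefore be useful at larger amplitudes, where the overlap with the driver need not be small, and in higher dimensions. Below the band the first multiplier in Eq. (9) changes sign, so a proof for the low-frequency breathers will need a different idea or computer assistance.
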